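\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\IA}{{\mathbb A}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IQ}{{\mathbb Q}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}

\begin{document}

\title[Minimal log discrepancies and finite generation]
{Divisors that compute\\ minimal log discrepancies.\\
Failure of finite generation}
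\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05, 14E30; Secondary 13A18, 13A30}

\keywords{minimal log discrepancy, divisorial valuation, finite
generation, log canonical threshold, terminal singularity}

\begin{abstract}
We show that the valuation ideals of a divisor that computes a minimal
log discrepancy at a closed point need not form a finitely generated
algebra. This answers a question of Blum. There are examples on a
terminal hypersurface of dimension four, without boundary, and on
affine space of dimension five. In both settings, finite generation
holds in dimension three. We also give a pair on a smooth threefold
whose minimal log discrepancy is computed by a single divisor, which
computes no log canonical threshold. Finally, we characterize the
divisors that compute a minimal log discrepancy after product with an
affine space.
\end{abstract}

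\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two questions on the divisors that compute minimal log discrepancies
are treated below: (1) whether the valuation ideals of such a divisor
form a finitely generated algebra; (2) how these divisors can be
recognized, and how they differ from the divisors that compute log
canonical thresholds. Both were raised by Blum \cite[Question 1.1 and
the paragraph following]{Bl}. The answer to (1) is no (Theorem
\ref{main}). We answer (2) up to product with an affine space (Theorem
\ref{criterion}).

A divisor that computes a log canonical threshold is finitely
generated, by the minimal model program \cite{BCHM}. It can therefore
be extracted on its own, and studied by the methods of projective
geometry. One would like to treat minimal log discrepancies in the same
way. This is possible on a smooth surface, where a divisor that
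computes a minimal log discrepancy also computes a log canonical
threshold (Blum \cite{Bl}), and is given by a weighted blowing-up
(Kawakita \cite{Ka17}). Liu and Xie \cite{LX} showed that, on a klt
surface, some divisor that computes the minimal log discrepancy is a
Koll\'ar component.

Some limits to these results are known. Kawakita \cite{Ka17} gave a
pair on $\IA^3$ whose minimal log discrepancy, equal to zero, is not
computed by a weighted blowing-up. The article \cite{LX} contains a
singular threefold, due to Zhuang, whose minimal log discrepancy is not
computed by a Koll\'ar component. It also shows that certain crepant
divisors over Du Val singularities compute no log canonical threshold.
None of these results decides (1). Divisors over smooth points that are
not finitely generated were constructed by Cossart, Galindo and Piltant
\cite{CGP} and by K\"uronya \cite{Ku}; Blum showed that the divisor of
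\cite{Ku} does not compute a minimal log discrepancy.

Our results are stated in the rest of this section. Section 2 collects
the estimates of log discrepancy that are used throughout, and the
counterexamples to (1) are constructed in Section 3. Sections 4 and 5
concern threefolds, and Section 6 concerns products with affine space.

\subsection{Pairs and valuations}
The ground field is $\IC$. Let $X$ denote a klt variety, and let
$p \in X$ be a closed point, with maximal ideal $\fm$. A {\it divisor
over} $p$ means a prime divisor $F$ over $X$ with centre $p$. We write
$F(g)$ for $\ord_F(g)$, where $g$ is a function or an ideal, and $A(F)$
for the log discrepancy of $F$ with respect to $X$. An {\it integral
valuation over} $p$ means a multiple $w = q\ord_F$, where $q$ is a
positive integer; set $A(w) := qA(F)$. We write $w \geq v$ if
$w(g) \geq v(g)$, for all $g \in \cO_{X,p}$.

A {\it pair} $(X,\fa)$ is given by a formal product
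$\fa = \prod \fa_i^{c_i}$ of nonzero ideals, with real exponents
$c_i \geq 0$. Set
$$
a(F;\fa) := A(F) - \sum c_i F(\fa_i), \qquad
\mld_p(X,\fa) := \inf_{F \text{ over } p} a(F;\fa).
$$
We omit $\fa$ when it is trivial.

\begin{definitions}
Let $E$ be a divisor over $p$. We say that $E$ {\it computes a minimal
log discrepancy} if $a(E;\fa) = \mld_p(X,\fa)$, for some pair $(X,\fa)$
that is log canonical at $p$. It does so {\it uniquely} if the pair can
be chosen so that no other divisor over $p$ attains the minimum. We say
that $E$ {\it computes a log canonical threshold} if $a(E;\fa) = 0$,
for some pair that is log canonical at $p$. Finally, $E$ is {\it
finitely generated} if its {\it Rees algebra}
$$
\bigoplus_{m \geq 0} \fq_m(E), \qquad
\fq_m(E) := \{ g \in \cO_X :\ E(g) \geq m \},
$$
is a finitely generated $\cO_X$-algebra. The ideals $\fq_m(E)$, $m>0$,
are $\fm$-primary, so this is a local condition at $p$.
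\end{definitions}

\subsection{Finite generation}
Set
\begin{equation}\label{f}
f \ := \ x^3y + x^2z^5 - y^7t .
\end{equation}

\begin{theorem}\label{main}
{\rm (1)} The hypersurface
$$
V \ := \ \{ f + z^{12} + t^4 + u^3 = 0 \} \ \subset \ \IA^5
$$
has an isolated terminal singularity at $0$, and $\mld_0(V) = 2$ is
computed by a divisor that is not finitely generated.

{\rm (2)} Let $\fa := (f, t^4, u^3) + \fm^{12} \subset
\IC[x,y,z,t,u]$. Then $(\IA^5,\fa)$ is klt, and
$\mld_0(\IA^5,\fa) = 2$ is computed by a divisor that is not finitely
generated.
\end{theorem}

Product with an affine space gives examples on terminal varieties of
every dimension $\geq 4$, and on smooth varieties of every dimension
$\geq 5$ (Lemma \ref{product}). There are no examples of either kind in
dimension three:

\begin{theorem}\label{three}
Suppose that $\dim X = 3$. A divisor $E$ over $p$ is finitely generated
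in each of the following cases.
\begin{enumerate}
\item $X$ is terminal and $E$ computes $\mld_p(X)$.
\item $X$ is smooth and $E$ computes a minimal log discrepancy.
\end{enumerate}
\end{theorem}

Theorem \ref{three} is a short consequence of known results on
threefolds.

\begin{remarks}\label{rem}
(1) The dimension in Theorem \ref{main}(1) is thus the least possible
for a terminal variety without boundary. For pairs on smooth varieties,
only dimension four remains. We do not decide this case, nor that of
arbitrary pairs on singular threefolds.
\smallskip

(2) The question has content only for closed centres. Blowing up the
generic point of a curve in $\IA^3$ computes the minimal log
discrepancy at that generic point, and gives the symbolic Rees algebra
of the curve, which need not be finitely generated \cite{GNW}.
\smallskip

(3) The minimum in Theorem \ref{main}(2) is also attained by a weighted
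blowing-up, with weights $(4,2,1,3,4)$. In higher dimension, there may
be no finitely generated choice at all; see Corollary \ref{murphy}.
\end{remarks}

\subsection{Comparison with log canonical thresholds}
In spite of Theorem \ref{three}, Blum's theorem on smooth surfaces
already fails for smooth threefolds.

\begin{theorem}\label{notlct}
For every $n \geq 3$, there is a klt pair $(\IA^n,\fa)$ such that
$\mld_0(\IA^n,\fa)$ is computed by exactly one divisor, and this
divisor computes no log canonical threshold. For $n = 3$, we can take
$$
\fa \ = \ \big(x^7,\ y^{21},\ z^7,\ (z^2 - xy^3)^3\big)^{5/14},
$$
with $\mld_0(\IA^3,\fa) = 1/2$.
\end{theorem}

In particular, the minimum is attained by no Koll\'ar component and by
no potential log canonical place of the smooth germ, in the sense of
\cite{LX}.

\subsection{The stable criterion}
Let $u_1,\ldots,u_r$ denote the coordinates of $\IA^r$. An integral
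valuation $w$ over $p$ extends to $X \times \IA^r$ by the rule
\begin{equation}\label{ext}
w^{[r]}\Big(\sum_\beta g_\beta u^\beta\Big) \ := \
\min_\beta \big( w(g_\beta) + |\beta| \big).
\end{equation}
If $w = \ord_E$, then $w^{[r]}$ is the order along a divisor $E^{[r]}$
over $(p,0)$.

\begin{theorem}\label{criterion}
Let $E$ be a divisor over $p \in X$. The following conditions are
equivalent:
\begin{enumerate}
\item $A(w) \geq A(E)$, for every integral valuation $w \geq \ord_E$
over $p$.
\item $E^{[r]}$ computes a minimal log discrepancy, for some
$r \geq 0$.
\item $E^{[r]}$ computes the minimal log discrepancy of a klt pair, for
all large $r$.
\end{enumerate}
They remain equivalent if we require strict inequality in {\rm (1)}
when $w \neq \ord_E$, and uniqueness in {\rm (2)} and {\rm (3)}.
\end{theorem}

By \cite[Theorem 1.3]{Bl}, $E$ computes a log canonical threshold if
and only if the inequality in (1) holds for all positive {\it real}
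multiples $w \geq \ord_E$ of divisorial valuations. After product with
an affine space, therefore, the two notions differ only by the
integrality of $w$. The difference is nevertheless large:

\begin{corollary}\label{murphy}
Let $I \subset \IC[x_1,\ldots,x_n]$ be the ideal of a proper closed
subvariety of $\IP^{n-1}$, and let $I^{(j)}$ denote its symbolic
powers. For all large $r$, there is a klt pair on $\IA^{n+r}$ whose
minimal log discrepancy at $0$ is computed by exactly one divisor $E$,
and
$$
\bigoplus_{m \geq 0} \fq_m(E)/\fq_{m+1}(E) \ \cong \
\Big( \bigoplus_{j \geq 0} I^{(j)}/I^{(j+1)} \Big)[u_1,\ldots,u_r].
$$
In particular, the only divisor that computes the minimal log
discrepancy of a klt pair on a smooth variety can have irrational
volume, and so fail to be finitely generated.
\end{corollary}

\section{Estimates of log discrepancy}

The lemmas of this section are standard. They will allow us to bound
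the log discrepancies of all divisors over a point, without
constructing a resolution.

\subsection{Monomial valuations}
For the following, see \cite[\S5]{JM}.

\begin{lemma}\label{monomial}
Let $Y \to X$ be a birational morphism, where $Y$ is smooth, and let
$w$ be an integral valuation that has a centre on $Y$. Let
$D_1,\ldots,D_s$ be prime divisors containing this centre. Suppose
that, at the generic point of the centre, $\sum D_i$ has simple normal
crossings and contains the support of $K_{Y/X}$. Then
$$
A(w) \ \geq \ \sum_i w(D_i)A(D_i).
$$
Equality holds if and only if $w$ is the monomial valuation with
weights $w(D_i)$, at the generic point of the component of
$\bigcap D_i$ that contains the centre.
\end{lemma}

In particular, the log discrepancy of a divisor over a smooth variety
is at least the codimension of its centre, with equality only for the
divisor obtained by blowing up that centre.

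\subsection{Logarithmic derivatives}
Let $h \in \IC[x_1,\ldots,x_n]$ be nonconstant, and write
$\theta_i := x_i\,\partial/\partial x_i$.

\begin{lemma}\label{jac}
{\rm (1)} If $F$ is a divisor over $0 \in \IA^n$, then
$$
A(F) \ \geq \ \sum_j F(x_j) + F(h) - \min_i F(\theta_i h).
$$

{\rm (2)} Suppose that $H = \{h = 0\}$ is a normal variety through $0$,
contained in no coordinate hyperplane. If $F$ is a divisor over
$0 \in H$, then its log discrepancy with respect to $H$ satisfies
$$
A(F) \ \geq \ \sum_j F(x_j) - \min_i F(\theta_i h).
$$
\end{lemma}

\begin{proof}
Let $\omega$ generate the canonical sheaf of the variety in question,
and suppose that $dg_1 \wedge \cdots \wedge dg_d = J\omega \neq 0$. The
wedge product of the $dg_j/g_j$ has at most a simple pole along $F$.
Therefore,
$$
A(F) \ \geq \ \sum_j F(g_j) - F(J).
$$
Choose $i$ for which $F(\theta_i h)$ is least. In (1), use the
functions $x_j$, $j \neq i$, together with $h$. In (2), use the $x_j$,
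$j \neq i$, and let $\omega$ be the Poincar\'e residue. In both cases,
$J = \pm\, \partial h/\partial x_i$.
\end{proof}

\subsection{Product with an affine space}

\begin{lemma}\label{product}
{\rm (1)} Let $F$ be a divisor over $(p,0) \in X \times \IA^r$. Then
the restriction $w$ of $\ord_F$ to $\IC(X)$ is an integral valuation
over $p$, and
$$
A(F) \ \geq \ A(w) + \sum_i F(u_i).
$$
Moreover, $A(F) = A(w) + r$ if and only if $\ord_F = w^{[r]}$.

{\rm (2)} Suppose that $E$ computes $\mu = \mld_p(X,\fa) > 0$. Then
$E^{[r]}$ computes the minimal log discrepancy $\mu + r$ of the inverse
image of $(X,\fa)$ at $(p,0)$, uniquely if $E$ is unique.

{\rm (3)} If $E^{[r]}$ is finitely generated, then so is $E$.
\end{lemma}

\begin{proof}
A nontrivial restriction of a divisorial valuation is divisorial
\cite[Lemma 4.1]{BHJ}. Thus $w = q\ord_D$, where $D$ is a prime divisor
on a smooth model $Y$ of $X$. We get (1) from Lemma \ref{monomial},
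applied to the divisors $D \times \IA^r$ and $\{u_i = 0\}$ on
$Y \times \IA^r$. It follows that
$a(F;\fa) \geq q\,a(D;\fa) + r \geq \mu + r$. Equality holds throughout
precisely when $q = 1$, $D$ computes $\mu$ and $F = D^{[r]}$; this
gives (2). For (3), the substitution $u = 0$ maps the Rees algebra of
$E^{[r]}$ onto that of $E$.
\end{proof}

\section{The valuation and the failure of finite generation}

Both parts of Theorem \ref{main} come from a single valuation $v$ on
$\IA^4$ (\S3.1). We show that $v$ is not finitely generated in \S3.2.
We then extend $v$ to $\IA^5$ and to $V$, and show that the extensions
compute the minimal log discrepancies (\S\S3.3, 3.4).

\subsection{Definition of the valuation}
Consider the chart of the blowing-up of $\IA^4$ with weights
$(3,1,1,3)$ that is given by the substitution
$$
x = z^3x_1, \qquad y = zy_1, \qquad t = z^3t_1 .
$$
The Jacobian determinant is $\pm z^7$, and $f = z^{10}f_1$, where
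$$
f_1 \ = \ y_1g + zx_1^2, \qquad g \ := \ x_1^3 - y_1^6t_1 .
$$
The polynomial $g$ is irreducible. At the generic point of
$\Gamma := \{z = g = 0\}$, the functions $x_1, y_1, t_1$ are units, and
$(z,f_1)$ is a regular system of parameters. Let $v$ denote the
monomial valuation at this point such that
$$
v(z) \ = \ 1, \qquad v(f_1) \ = \ 2 .
$$
Then $v$ is the order along a divisor over $0 \in \IA^4$, and
\begin{equation}\label{values}
v(x) = v(t) = 3, \quad v(y) = v(z) = 1, \quad v(f) = 12, \quad
A(v) = 10 .
\end{equation}
The residue field of $v$ is a purely transcendental extension of
$\IC(\Gamma)$, generated by the residue of $f_1/z^2$. Let $v_0 \leq v$
denote the order along the exceptional divisor $\{z=0\}$ of the chart.

We will use the grading in which $x,y,z,t$ have degrees $11,4,3,9$.
Then $x_1,y_1,z,t_1$ have degrees $2,1,3,0$, and $g, f_1$ are
homogeneous of degrees $6, 7$. The corresponding action of $\IC^*$
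preserves $v$, so the valuation ideals of $v$ are homogeneous.

\subsection{The Rees algebra}
Let $K := \IC(t_1)$ and $R := K[x_1,y_1,z]$. If $P \in R$ is nonzero
and homogeneous, set
$$
\delta(P) \ := \ \deg P - 3v(P), \qquad
\gamma(P) \ := \ v(P) - v_0(P) \ \geq \ 0 .
$$
Both functions are additive on products, and both vanish on $z$ and on
$K^*$.

The following lemma is of the same kind as Zariski's example
\cite{Za}, where a limit of linear systems is not attained because a
class of degree zero is not torsion. Here the class lies in an additive
group, so that characteristic zero is essential, as in \cite{GNW}.

\begin{lemma}\label{key}
{\rm (1)} $\delta(P) \geq 0$, and $\delta(P) = 0$ only if
$\gamma(P) = 0$.

{\rm (2)} $\gamma$ is unbounded on the set of homogeneous $P \in R$
such that $\delta(P) \leq 1$.
\end{lemma}

\begin{proof}
(1) We can assume that $P = P_0 + zP_1 + \cdots$, where each
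$P_l \in K[x_1,y_1]$ and $P_0 \neq 0$. Set $j := v(P) = \gamma(P)$. The
assertion is clear if $j = 0$, so suppose that $j > 0$. In the local
ring $R_{(z,g)}$, an element of value $\geq j$ lies in the ideal
$(z, f_1^{\lceil j/2 \rceil})$. Therefore, $g^{\lceil j/2 \rceil}$
divides $P_0$, and
$$
\deg P \ \geq \ 6\lceil j/2 \rceil \ \geq \ 3j .
$$

Suppose that $\deg P = 3j$. Then $j = 2i$, for some $i \geq 1$, and
$P_0 = cg^i$, where $c \in K^*$. The elements of value $\geq 2i$ in
$R_{(z,g)}$ form the ideal $(f_1,z^2)^i$. Hence
$$
P_0 + zP_1 \ \equiv \
(U_0 + zU_1)\Big(g + z\frac{x_1^2}{y_1}\Big)^i \mod z^2 ,
$$
where $U_0, U_1 \in K[x_1,y_1]_{(g)}$. Comparing coefficients, we get
$U_0 = c$ and
$$
P_1 \ = \ g^{i-1}\Big( U_1g + ic\,\frac{x_1^2}{y_1} \Big).
$$
Thus $P_1 = g^{i-1}Q$, where $Q \in K[x_1,y_1]$ is homogeneous of
degree $3$, and $g$ divides $y_1Q - icx_1^2$. The latter is homogeneous
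of degree $4 < \deg g$, so it is zero. This is impossible, since
$ic \neq 0$ and $y_1$ does not divide $x_1^2$.
\smallskip

(2) Let $R_d$ denote the homogeneous part of $R$ of degree $d$. Then
$\dim_K R_d$ is the number of partitions of $d$ into parts $\leq 3$;
i.e., the integer nearest to $(d+3)^2/12$. Therefore,
$$
\dim_K R_{6i+1} \ = \ 3i^2 + 4i + 1 .
$$
Put $\xi := x_1/y_1^2$ and $\zeta := z/y_1^3$, so that
$f_1 = y_1^7\varphi$, where $\varphi = \xi^3 - t_1 + \zeta\xi^2$. The
ideal $J := (\varphi,\zeta^2) \subset K[\xi,\zeta]$ is generated by a
regular sequence, and $\dim_K K[\xi,\zeta]/J = 6$. Hence
$\dim_K K[\xi,\zeta]/J^i = 3i^2 + 3i$, and the space
$$
L_i \ := \ \{ P \in R_{6i+1} :\ P/y_1^{6i+1} \in J^i \}
$$
has dimension at least $i+1$. Every nonzero $P \in L_i$ satisfies
$v(P) \geq 2i$, and therefore $\delta(P) \leq 1$.

Suppose that $\gamma$ is bounded by an integer $N$ on the nonzero
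elements of all $L_i$. If $2i \geq N$, then
$L_i \subset z^{2i-N}R_{3N+1}$. So the dimensions of the $L_i$ are
bounded; a contradiction.
\end{proof}

\begin{corollary}\label{nfg}
The Rees algebra of $v$ on $\IA^4$ is not finitely generated.
\end{corollary}

\begin{proof}
Otherwise, it has finitely many homogeneous generators over $\IC$. So
there are homogeneous polynomials $Q_1,\ldots,Q_k \in \IC[x,y,z,t]$
such that every nonzero homogeneous polynomial $P$ is a $\IC$-linear
combination of monomials $M$ in the $Q_l$, with
$$
\deg M \ = \ \deg P, \qquad v(M) \ \geq \ v(P).
$$
In particular, $\delta(M) \leq \delta(P)$. By Lemma \ref{key}(1), there
is a constant $C > 0$ such that $\gamma(Q_l) \leq C\delta(Q_l)$, for
all $l$. By additivity, $\gamma(M) \leq C\delta(M)$, so that
$$
v_0(M) \ = \ v(M) - \gamma(M) \ \geq \ v(P) - C\delta(P),
$$
for every $M$ that occurs. Therefore, $v_0(P) \geq v(P) - C\delta(P)$;
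i.e., $\gamma(P) \leq C\delta(P)$.

Every homogeneous element of $R$ becomes a homogeneous polynomial in
$x,y,z,t$ after multiplication by an element of $K^*$ and a power of
$z$. So $\gamma \leq C\delta$ on all nonzero homogeneous elements of
$R$, contrary to Lemma \ref{key}(2).
\end{proof}

\subsection{A numerical inequality}
The lower bounds in Theorem \ref{main} depend on the following lemma,
where the integrality of the weights is essential.

\begin{lemma}\label{num}
Let $\xi,\eta,\zeta,\tau,\omega$ be positive integers, and let $m$ be
an integer such that
$$
m \ \leq \ \min\{ 3\xi+\eta,\ 7\eta+\tau,\ 12\zeta,\ 4\tau,\
3\omega \}.
$$
Then $\xi + \eta + \zeta + \tau + \omega \geq m + 2$.
\end{lemma}

\begin{proof}
The integer $\xi + \eta + \zeta + \tau + \omega - m$ equals
$$
\frac{2\eta}{3} + \frac{3\xi+\eta-m}{3}
+ \Big(\zeta - \frac{m}{12}\Big) + \Big(\tau - \frac{m}{4}\Big)
+ \Big(\omega - \frac{m}{3}\Big),
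$$
where all five terms are nonnegative. It is enough to show that the sum
exceeds $1$. This is clear if $\eta \geq 2$. If $\eta = 1$, then the
last three terms contribute more than $1/3$, as follows. If $m \leq 7$,
then $\zeta - m/12 \geq 5/12$. If $m = 8$, then $\zeta - m/12$ and
$\omega - m/3$ are both $\geq 1/3$. If $m = 9$, then
$\tau - m/4 \geq 3/4$. If $m \geq 10$, then $\tau \geq m - 7$ gives
$\tau - m/4 \geq 1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Given a divisor $F$ over the origin of $\IA^5$ or $V$, write
$$
\Sigma(F) \ := \ F(x) + F(y) + F(z) + F(t) + F(u).
$$
Let $m_1,\ldots,m_6$ denote the terms
$x^3y$, $x^2z^5$, $-y^7t$, $z^{12}$, $t^4$, $u^3$ of the equation $h$
of $V$.
\smallskip

(1) {\it The hypersurface.} The five logarithmic derivatives of $h$ are
$$
3m_1 + 2m_2, \quad m_1 + 7m_3, \quad 5m_2 + 12m_4, \quad m_3 + 4m_5,
\quad 3m_6 .
$$
As linear forms in $m_1,\ldots,m_6$, they vanish simultaneously only on
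the line spanned by $(56,-84,-8,35,2,0)$. The form $h = \sum m_j$ does
not vanish on this line. Therefore, on $V$, every $m_j$ is a
$\IC$-linear combination of the logarithmic derivatives.

At a singular point of $V$, it follows that $z = t = u = 0$. Then
$\partial h/\partial y = x^3$ and $\partial h/\partial t = -y^7$, so
that $x = y = 0$. Thus $V$ is singular only at $0$; in particular, $V$
is normal. Let $F$ be a divisor over $0 \in V$. By Lemmas \ref{jac}(2)
and \ref{num},
$$
A(F) \ \geq \ \Sigma(F) - \min_j F(m_j) \ \geq \ 2 .
$$
So $V$ is terminal and $\mld_0(V) \geq 2$.

Now $V$ is the cyclic covering of $\IA^4$ given by
$$
(u/z^4)^3 \ = \ -(f_1/z^2 + 1 + t_1^4).
$$
The right-hand side is a unit for $v$. Its residue is a polynomial of
degree $1$ in the transcendental generator of the residue field over
$\IC(\Gamma)$, so it is not a cube. Hence $v$ has a unique extension to
$\IC(V)$, and this extension is unramified. It is the order along a
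divisor $E$ over $0 \in V$, with $E(u) = 4$. The canonical sheaf of $V$
is generated by $dx \wedge dy \wedge dz \wedge dt/u^2$. Therefore, by
\eqref{values},
$$
A(E) \ = \ A(v) - 2E(u) \ = \ 2 ,
$$
and $E$ computes $\mld_0(V)$. The covering group acts on the Rees
algebra of $E$, and the subalgebra of invariants is the Rees algebra of
$v$. By Noether's theorem on invariants of finite groups and Corollary
\ref{nfg}, $E$ is not finitely generated.
\smallskip

(2) {\it The pair on $\IA^5$.} Let $F$ be a divisor over
$0 \in \IA^5$, and set $M := \min\{F(m_1),F(m_2),F(m_3)\}$. The
logarithmic derivatives of $f$ with respect to $x,z,t$ are
$3m_1 + 2m_2$, $5m_2$ and $m_3$. By Lemma \ref{jac}(1),
$$
A(F) \ \geq \ \Sigma(F) + F(f) - M .
$$
Since $F(f) \geq \max\{F(\fa),M\}$, Lemma \ref{num} gives
$$
a(F;\fa) \ \geq \ \Sigma(F) - \min\{F(\fa),M\} \ \geq \ 2 .
$$
The ideal $\fa$ is $\fm$-primary, so the pair is klt.

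Extend $v$ to $\IA^5$ by giving $\sum P_iu^i$ the value
$\min_i(v(P_i) + 4i)$. The extension is the order along a divisor $E'$
over $0$. By Lemma \ref{monomial} and \eqref{values}, $A(E') = 14$ and
$E'(\fa) = 12$. So $E'$ computes $\mld_0(\IA^5,\fa) = 2$. The
substitution $u = 0$ maps the Rees algebra of $E'$ onto that of $v$.
Hence $E'$ is not finitely generated. \qed

\section{An example on a smooth threefold}

This section contains the proof of Theorem \ref{notlct}. Set
$$
h \ := \ z^2 - xy^3, \qquad \fb \ := \ (x^7, y^{21}, z^7, h^3),
\qquad \fa \ := \ \fb^{5/14}.
$$

\subsection{The divisor}
Consider the chart $x = y^3x_1$, $z = y^3z_1$ of the blowing-up of
$\IA^3$ with weights $(3,1,3)$. Then $h = y^6h_1$, where
$h_1 = z_1^2 - x_1$, and $(y,h_1,z_1)$ is a coordinate system. Let $E$
denote the divisor obtained by blowing up the curve $\{y = h_1 = 0\}$.
Then
$$
E(x) = E(z) = 3, \quad E(y) = 1, \quad E(h) = 7, \quad A(E) = 8 .
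$$
Therefore, $E(\fb) = 21$ and $a(E;\fa) = 1/2$.

\subsection{Uniqueness}
Let $F$ be any divisor over $0$. Let $\alpha,\beta,\gamma,\varphi$
denote its values on $x,y,z,h$, and set
$$
\lambda \ := \ \frac{F(\fb)}{21} \ = \
\min\Big\{\frac{\alpha}{3}, \beta, \frac{\gamma}{3},
\frac{\varphi}{7}\Big\}, \qquad
b \ := \ A(F) - 7\lambda \ \in \ \tfrac13\IZ .
$$

\begin{lemma}\label{bounds}
{\rm (1)} $b \geq 5\lambda/6$.

{\rm (2)} $b \geq 1$. If $b = 1$ and $\lambda \geq 1$, then $F = E$.
\end{lemma}

\begin{proof}
Let $M := \min\{2\gamma, \alpha + 3\beta\}$, so that $M \leq \varphi$.
By Lemma \ref{jac}(1),
\begin{equation}\label{est}
A(F) \ \geq \ \alpha + \beta + \gamma + (\varphi - M)
\ = \ \varphi + d,
\end{equation}
where $d := \max\{\alpha + \beta - \gamma,\ \gamma - 2\beta\}$. In
particular,
$$
A(F) \ \geq \ \alpha + \beta + \gamma + \frac{\varphi - 2\gamma}{2}
+ \frac{\varphi - \alpha - 3\beta}{3}
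\ = \ \frac{2\alpha}{3} + \frac{5\varphi}{6}
\ \geq \ \frac{47\lambda}{6} .
$$
This proves (1).

If $d \leq 0$, then $\alpha + \beta \leq \gamma \leq 2\beta$. Hence
$A(F) \geq \alpha + \beta + \gamma \geq 4\alpha$, and
$b \geq 5\alpha/3 > 1$. If $d \geq 1$, then
$b \geq d + \varphi - 7\lambda \geq 1$, by \eqref{est}.

Suppose that $b = 1$. Then $d = 1$ and $\varphi = 7\lambda$. From
$\alpha + \beta - 1 \leq \gamma \leq 2\beta + 1$, we get
$\beta \geq \alpha - 2$ and
$$
\frac{7\alpha}{3} \ \geq \ \varphi \ \geq \ M
\ = \ \alpha + \beta + \gamma - 1 \ \geq \ 2\alpha + 2\beta - 2 .
$$
Thus $\alpha - 2 \leq \beta \leq 1 + \alpha/6$, so that
$\alpha \leq 3$. If also $\lambda \geq 1$, then $\lambda = 1$,
$(\alpha,\beta,\gamma,\varphi) = (3,1,3,7)$ and $A(F) = 8$. So $F$ has
a centre in the chart of \S4.1, and $F(y) = F(h_1) = 1$. The divisors
$\{y = 0\}$ and $\{h_1 = 0\}$ of this chart have log discrepancies $7$
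and $1$. By Lemma \ref{monomial}, $F = E$.
\end{proof}

Now $a(F;\fa) = b - \lambda/2$. If $\lambda \leq 1$, then
$a(F;\fa) \geq 1/2$, with equality only for $F = E$. If $\lambda > 1$,
then $b \geq 4/3$ by Lemma \ref{bounds}(2), and Lemma \ref{bounds}(1)
gives
$$
a(F;\fa) \ \geq \ \frac{2b}{5} \ \geq \ \frac{8}{15} \ > \ \frac12 .
$$
Since $\fb$ is $\fm$-primary, $(\IA^3,\fa)$ is klt, and $E$ alone
computes its minimal log discrepancy. By Lemma \ref{product}(2), the
same is true of $E^{[r]}$, for the inverse image of the pair on
$\IA^{3+r}$.

\subsection{No log canonical threshold}
Let $G$ denote the exceptional divisor of the blowing-up of
$\IA^{3+r}$ with weights $(18,8,21,6,\ldots,6)$. We claim that
\begin{equation}\label{dom}
\ord_G \ \geq \ 6 \ord_{E^{[r]}} .
\end{equation}
By \eqref{ext}, it is enough to check this on polynomials $P$ in
$x,y,z$. The value $E(P)$ is the least value of $E$ on the homogeneous
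parts of $P$, for the weights $(3,1,3)$. So we can assume that
$P = h^jQ$, where $Q$ is homogeneous of weight $k$ and is not divisible
by $h$. Then $E(P) = 7j + k$, while $G(h) = 42$ and $G(Q) \geq 6k$.
This proves \eqref{dom}.

Since $A(G) = 47 + 6r = 6A(E^{[r]}) - 1$, every pair $(\IA^{3+r},\fa')$
satisfies
$$
a(G;\fa') \ \leq \ 6\,a(E^{[r]};\fa') - 1 .
$$
If $a(E^{[r]};\fa') = 0$, therefore, the pair is not log canonical at
$0$. The proof of Theorem \ref{notlct} is complete. \qed

\section{Finite generation in dimension three}

To prove Theorem \ref{three}, we will find an auxiliary pair for which
$E$ has log discrepancy at most $1$, and apply the following
consequence of \cite{BCHM}.

\subsection{Divisors of small log discrepancy}

\begin{lemma}\label{small}
Let $E$ be a divisor over $p \in X$. Consider a pair that is log
canonical at $p$, given by a product of ideals or by an effective
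$\IQ$-Cartier divisor. Suppose either that $E$ has log discrepancy
$< 1$ for this pair, or that $E$ has log discrepancy $1$ and the
minimal log discrepancy at $p$ is positive. Then $E$ is finitely
generated.
\end{lemma}

\begin{proof}
In the second case, a log resolution shows that the pair remains log
canonical after multiplication by a small power of $\fm$. So we are
reduced to the first case. Decrease the exponents slightly, to rational
values, and replace the ideals by averages of the divisors of general
elements. Since $X$ is klt, we get an effective $\IQ$-divisor $\Delta$
near $p$ such that $(X,\Delta)$ is klt and $E$ has log discrepancy
$< 1$. This implies that $E$ is finitely generated \cite[\S4]{Bl}.
\end{proof}

\subsection{Proof of Theorem \ref{three}}
(1) If $X$ is smooth at $p$, then $E$ is obtained by blowing up $p$.
Suppose that $X$ is singular at $p$. By the theorems of Kawamata
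\cite{Kw} and Markushevich \cite{Ma}, $A(E) \leq 2$. By Reid
\cite{Re}, there is a divisor $S \in |{-K_X}|$ near $p$ that passes
through $p$ and has a Du Val singularity. The pair $(X,S)$ is plt, by
inversion of adjunction \cite[Theorem 5.50]{KM}. Since $K_X + S$ is
Cartier, the log discrepancy of $E$ for $(X,S)$ is an integer, and it
is less than $A(E)$. So Lemma \ref{small} applies.
\smallskip

(2) Say that $E$ computes $\mu = \mld_p(X,\fa)$. If we add a high power
of $\fm$ to each factor of $\fa$, then $a(E;\fa)$ is unchanged, and no
log discrepancy decreases. So we can assume that $\fa$ is trivial
outside $p$. By Lemma \ref{small}, we can also assume that $\mu > 1$.
Choose $b > 0$ such that
$$
\mld_p(X,\fa\fm^b) \ = \ 1 .
$$

We claim that this minimum is attained by a divisor $D$ with
$D(\fm) = 1$. The argument is a known one (see \cite{Co, Ka21}). Shrink
$X$ to an affine neighbourhood of $p$, and take a log resolution $W$ of
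$\fa\fm$ that is an isomorphism outside $p$. Replace each ideal in
$\fa\fm^b$ by the average of the divisors of a large number of general
elements, to get an $\IR$-divisor $\Delta$. The crepant pull-back of
$\Delta$ to $W$ has simple normal crossings. Its coefficients are
$\leq 0$ on the exceptional divisors, and $< 1/3$ on the others. So the
exceptional divisors over $X$ with log discrepancy $\leq 1$ for
$(X,\Delta)$ are exactly those on $W$ that compute
$\mld_p(X,\fa\fm^b)$.

By \cite[Corollary 1.4.3]{BCHM}, there is a $\IQ$-factorial model $Y$,
projective over $X$, that extracts precisely these divisors. Then $Y$
is terminal. A $K_Y$-minimal model program over $X$ ends with $X$, and
its last step contracts one of these divisors $D$ to $p$. By Kawakita's
theorem \cite{Ka01}, an extremal contraction of a divisor on a terminal
threefold to a smooth point is a weighted blowing-up, with one weight
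equal to $1$. Thus $D(\fm) = 1$, as claimed.

It follows that $\mu \leq a(D;\fa) = 1 + b$. Therefore,
$$
a(E;\fa\fm^b) \ = \ \mu - bE(\fm) \ \leq \ 1,
$$
and Lemma \ref{small} applies to $(X,\fa\fm^b)$. \qed

\section{The stable criterion and its application}

The idea of Theorem \ref{criterion} is that, when $r$ is large, a
divisor on which all the new variables have order $\geq 2$ has too
large a log discrepancy to compete with $E^{[r]}$. Condition (1) takes
care of the other divisors. Since $E$ need not be finitely generated,
we first have to express this condition using finitely many of the
ideals $\fq_m(E)$.

\subsection{Reduction to finitely many ideals}
Fix $E$. Given a positive integer $k$ and an integral valuation $w$
over $p$, set
$$
\fb_k \ := \ \sum_{m=1}^k \fq_m(E)^{k!/m}, \qquad
\lambda_k(w) \ := \ \frac{w(\fb_k)}{k!}
\ = \ \min_{1 \leq m \leq k} \frac{w(\fq_m(E))}{m}.
$$
Let $W_k$ denote the set of $w$ such that $\lambda_k(w) \geq 1$. These
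sets decrease with $k$, and their intersection is
$\{w :\ w \geq \ord_E\}$. Note that
\begin{equation}\label{gap}
\lambda_k(w) \ \leq \ 1 - 1/k, \quad \mbox{if } w \notin W_k .
\end{equation}

\begin{lemma}\label{finite}
If $k$ is large, then $A$ attains its minimum on $W_k$, and does so
only at valuations $w \geq \ord_E$.
\end{lemma}

\begin{proof}
The values of $A$ are positive, and their denominators divide the index
of $K_X$. So $A$ has a minimum $\alpha_k \leq A(E)$ on $W_k$, and the
nondecreasing sequence $\alpha_k$ is eventually constant.

Let $M_k \subset W_k$ denote the set where the minimum is attained.
Take a log resolution of $(X,\fb_k)$. Given $w \in M_k$, let $w'$
denote the associated monomial valuation of Lemma \ref{monomial}. Then
$w'(\fb_k) = w(\fb_k)$, so that $w'$ is an integral valuation over $p$
and $w' \in W_k$. By Lemma \ref{monomial}, $w = w'$. Since $X$ is klt,
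only finitely many monomial valuations with integer weights on this
resolution have log discrepancy $\leq A(E)$. Hence $M_k$ is finite.

Once $\alpha_k$ is constant, the finite sets $M_k$ decrease. So they
are eventually constant, and then lie in every $W_k$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
Clearly, (3) implies (2).

Assume (2); say that $E^{[r]}$ computes the minimal log discrepancy
$\mu \geq 0$ of a pair given by $\fa$. Let $w \geq \ord_E$, and write
$w^{[r]} = q\ord_D$. Since $w^{[r]} \geq \ord_{E^{[r]}}$ and
$A(w^{[r]}) = A(w) + r$,
$$
\mu \ \leq \ a(D;\fa) \ \leq \ q\,a(D;\fa)
\ \leq \ \mu + A(w) - A(E).
$$
This gives (1). If $A(w) = A(E)$, then $D$ computes $\mu$. In the case
of uniqueness, therefore, $D = E^{[r]}$. So $w$ is a multiple of
$\ord_E$ with the same log discrepancy; i.e., $w = \ord_E$.

Now assume (1). By Lemma \ref{finite}, we can choose $k$ such that
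$A(w) \geq A(E)$, for all $w \in W_k$. Under the strict form of (1), we
can also assume that equality holds only for $w = \ord_E$. Choose
integers
$$
c \ \geq \ kA(E), \qquad r \ \geq \ c + A(E),
$$
and consider the pair on $X \times \IA^r$ given by
$$
\fa \ := \ \big( \fb_k + (u_1,\ldots,u_r)^{k!} \big)^{c/k!}.
$$
Then $a(E^{[r]};\fa) = \mu$, where $\mu := A(E) + r - c > 0$.

Let $F$ be any divisor over $(p,0)$. Let $w$ denote the restriction of
$\ord_F$ to $\IC(X)$, and set $e := \min_i F(u_i)$. By Lemma
\ref{product}(1),
$$
a(F;\fa) \ \geq \ A(w) + re - c\min\{\lambda_k(w), e\}.
$$
There are three cases.
\begin{enumerate}
\item[(i)] If $e \geq 2$, then $a(F;\fa) > 2(r-c) \geq \mu$.
\item[(ii)] If $e = 1$ and $w \notin W_k$, then
$a(F;\fa) > r - c + c/k \geq \mu$, by \eqref{gap}.
\item[(iii)] If $e = 1$ and $w \in W_k$, then
$a(F;\fa) = A(F) - c \geq A(w) + r - c \geq \mu$.
\end{enumerate}
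So $E^{[r]}$ computes the minimal log discrepancy. The pair is klt,
since $\mu > 0$ and $\fa$ is trivial outside $(p,0)$. If equality holds
in (iii), then $A(w) = A(E)$ and $\ord_F = w^{[r]}$, by Lemma
\ref{product}(1). Under the strict form of (1), it follows that
$F = E^{[r]}$. \qed

\subsection{Proof of Corollary \ref{murphy}}
Let $Z \subset \IP^{n-1}$ denote the subvariety defined by $I$, of
codimension $s$, say. Let $Y \to \IA^n$ be the blowing-up of $0$, and
regard $Z$ as a subvariety of the exceptional divisor. Let $E_Z$ denote
the divisor obtained by blowing up the generic point of $Z$ in $Y$.
Then $A(E_Z) = n + s$. If $P_i$ denotes the homogeneous part of degree
$i$ of a polynomial $P$, then
\begin{equation}\label{EZ}
E_Z(P) \ = \ \min_i \big( i + \ord_Z P_i \big).
\end{equation}
So the graded ring of $E_Z$ is $\bigoplus_j I^{(j)}/I^{(j+1)}$. The
graded ring of $E_Z^{[r]}$ is obtained by adjoining $u_1,\ldots,u_r$.

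We check the strict form of Theorem \ref{criterion}(1). Let
$w \geq \ord_{E_Z}$ be an integral valuation. If $w(\fm) \geq 2$, then
$A(w) \geq 2n > n + s$. If $w(\fm) = 1$, then $w = \ord_F$, for some
divisor $F$. By \eqref{EZ}, $F(P) > \deg P$, for every form $P \in I$.
So the centre of $F$ on $Y$ lies in $Z$. The log discrepancy of $F$
with respect to $Y$ is therefore at least $s + 1$, with equality only
for $F = E_Z$ (\S2.1). This log discrepancy equals $A(F) - (n-1)$.
Hence $A(F) > n + s$ unless $F = E_Z$, and the first assertion follows
from Theorem \ref{criterion}.

The {\it volume} of a divisor $E$ over a point of an $n$-dimensional
variety is the limit of $n!\,\ell_m(E)/m^n$, where $\ell_m(E)$ denotes
the colength of $\fq_m(E)$. It is rational if $E$ is finitely
generated. Since $\ell_m(E^{[1]}) = \sum_{j=1}^m \ell_j(E)$, all
$E^{[r]}$ have the same volume as $E$. K\"uronya \cite{Ku} constructed
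a smooth curve $Z \subset \IP^3$ such that $E_Z$ has irrational volume.
Taking this $Z$, we get the last assertion. \qed

\end{document}
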